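\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath}

\begin{document}

\title{Critical Depth and Steps in Granular Drag}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the transition from periodic to stepped fluctuations in granular drag from a model of force chains that fail at random thresholds and then re-form. Without walls, a softly driven bed of many chains gives a periodic force at every depth. If the chains that reach the wall are much more compliant than the rest, the force becomes stepped at a single critical depth, which we obtain for any bounded threshold density of those chains. For uniform thresholds the whole signal follows from a one-dimensional map. The critical depth is then the first of an infinite sequence of transitions, each of which adds one step to the cycle.
\end{abstract}

\maketitle

A granular bed carries stress along chains of touching grains, which lock together under compression and must break before the bed can yield \cite{Jaeger,Cates}. An object pulled slowly through the bed loads these chains and breaks them over and over. For a vertical cylinder of diameter $d_c$ inserted to a depth $H$, the mean drag is proportional to $d_cH^2$ \cite{RAlbert}, but the force fluctuates strongly about this mean. Albert et al. \cite{IAlbert,Long} found a periodic sawtooth at small depths. Beyond a depth $H_c$ they found a staircase, in which several small drops interrupt the climb to one large drop. They attributed the steps to chains that end on the container wall, and suggested that an unbounded bed would stay periodic. Simulations of a spring model later reproduced the sawtooth \cite{Kahng}, but to our knowledge neither the staircase nor $H_c$ has been calculated.

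In this Letter we solve that spring model for a soft drive and extend the solution to a bed with walls. We prove that the model stays periodic in an unbounded bed, and that walls produce a sharp transition whose depth has a closed form. Beyond it we determine the size and timing of every drop. The solution predicts further transitions at larger depths, and a relation without adjustable constants between $H_c$ and the spread of the drops. All results are analytical statements about the model, and the measurements we quote are from Refs.~\cite{IAlbert,Long}.

The model is that of Kahng et al. \cite{Kahng,Rule}, with one addition. The cylinder, at position $x$ relative to the grains, is pulled by a spring with force $F=k(vt-x)$. Its face is divided into $N$ equal sites, each holding one chain. A chain formed when the cylinder was at $y$ resists with a fixed residual force plus a load $c(x-y)$, where the stiffness $c$ depends on the site. It fails and loses its load when $x-y$ reaches a threshold, drawn independently at each formation. After a failure the cylinder slips, at fixed $t$, to the first position where the forces balance. All chains that have failed on the way re-form there. The residual forces add up to $F_0\propto d_cH^2$. We call a slip in which every chain fails a \emph{collapse}. It leaves $F=F_0$ and a bed of new chains, and we take this as the initial state. Successive cycles are then independent and identically distributed, so it suffices to follow one.

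The addition follows the idea of Ref.~\cite{IAlbert} that a chain's behavior depends on where it ends. Chains starting above a depth $H_w$ reach the free surface. We take them to be \emph{stiff}, with thresholds uniform on $[0,w]$. Deeper chains are longer and are confined by the wall. We take them to be \emph{compliant}, with thresholds having any bounded density on $[0,W]$, where $w=\epsilon W$. The strength $cw$ or $cW$ of a chain is proportional to its depth, with the same coefficient for both classes, so the strengths add up to $\gamma H^2$ with $\gamma\propto d_c$. The measurements suggest $\epsilon\ll1$: the cylinder barely moves during a rise, yet part of the bed survives the much larger advance of a small drop.

Our statements hold with probability tending to one, and with vanishing errors, as $N\to\infty$. When both classes are present we also let $\epsilon\to0$, in either order or simultaneously. We keep $H$, $H_w$, $k$, $W$ and $\gamma$ fixed, and exclude depths lying exactly at a transition. Slips whose length vanishes in the limit are not counted as drops.

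We first show that the randomness averages out, whatever the sequence of slips. Consider one class, all new at $x=0$, in units where its threshold range and total stiffness are both 1. Let $\Psi(\delta)$ be the probability that a threshold exceeds $\delta$, and put $g(\delta)=\delta\Psi(\delta)$. Let $b(x)$ be the summed stiffness of all chains formed at positions up to $x$, so that $db$ has a unit mass at $0$. Let $f(x)$ be the summed stiffness of those that have failed, and $r(x)$ the load. Then, uniformly on any bounded interval,
\begin{equation}
f(x)=\int_{[0,x]}[1-\Psi(x-y)]\,db(y)+O(\eta),\qquad
r(x)=\int_{[0,x]}g(x-y)\,db(y)+O(\eta),
\label{mean}
\end{equation}
where $\eta=N^{-1/3}$.

To prove this, list the chains in order of formation. The site and position at which each forms are fixed by the thresholds drawn earlier, and its own threshold is independent of those. At fixed $x$, each error in Eq.~(\ref{mean}) is therefore a sum of martingale differences of size $O(1/N)$. There are $O(N)$ terms by the law of large numbers, since the thresholds used up at one site cannot add to more than $x$. By Azuma's inequality \cite{Azuma}, the error exceeds $\eta$ with probability at most $2\exp(-{\rm const}\,N^{1/3})$, so the bound holds simultaneously on a grid of spacing $\eta$. It extends between grid points because $f(x)$ and $x-r(x)$ are nondecreasing and both integrals are Lipschitz in $x$.

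We begin with a bed in which no chain reaches the wall, $H\le H_w$. Let $\kappa=kw/\gamma H^2$ be the ratio of $k$ to the stiffness of the bed, and let $\kappa_1\approx0.3577$ be the positive root of $2\ln(2+\kappa)=1+2\kappa$. For $\kappa<\kappa_1$, \emph{the force is periodic, with a single collapse in each cycle}. The drop and the period are
\begin{equation}
\Delta F=r_*\gamma H^2,\qquad T=\frac wv\Big(x_*+\frac{r_*}{\kappa}\Big),
\label{periodic}
\end{equation}
where $x_*=\ln(2+\kappa)$ and $r_*=2x_*-1-\kappa$. Since $\kappa$ decreases with $H$, an unbounded bed that meets this condition at one depth is periodic at all larger depths. As $\kappa\to0$ the signal becomes a sawtooth of slope $kv$ and height $a\gamma H^2$, where
\[
a=2\ln2-1\approx0.386 .
\]

To derive Eq.~(\ref{periodic}), write $L=2+\kappa$ and $G(x)=r(x)+\kappa x$. Call $x$ a rest position if the forces balance there. At such positions $G$ equals $kvt-F_0$ in our units. Thus $G$ increases along the rest positions, and a slip ends when $G$ first regains its starting value. We always have $b\le1+f$, with equality at rest. For uniform thresholds and $x\le1$, Eq.~(\ref{mean}) becomes
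\begin{equation}
f=I+O(\eta),\qquad r=I-2\int_0^xI(y)\,dy+O(\eta),\qquad I(x)=\int_0^xb(y)\,dy .
\label{uniform}
\end{equation}
No chains form during a slip. In a slip from a rest position $x$ with $b(x)=B$, it follows that
\begin{equation}
G(x+\delta)-G(x)=(L-B)\delta-B\delta^2+O(\eta),\qquad x+\delta\le1 .
\label{slip}
\end{equation}

As long as $B\le L-A\sqrt\eta$, with $A$ a large constant, the right side is positive at $\delta=\sqrt\eta$, so every slip is shorter than $\sqrt\eta$. During this stage $b=1+I+O(\sqrt\eta)$, and Gronwall's inequality gives
\[
b=e^x+O(\sqrt\eta),\qquad r=2x+1-e^x+O(\sqrt\eta).
\]
Because $\ln L<0.9$, the stage ends inside the range of Eq.~(\ref{slip}), at a rest position $x'=x_*+O(\sqrt\eta)$. Beyond $x'$, Eq.~(\ref{uniform}) gives $G$, up to $O(\eta)$, as a function of slope
\[
b-2I+\kappa\le1+\kappa-I+O(\eta)\le-(x-x')+O(\sqrt\eta).
\]
Hence $G(x)<G(x')$ from $x'+O(\sqrt\eta)$ all the way to $x=1$. The last rest position in $[0,1]$ is therefore $x_*+O(\sqrt\eta)$, and the slip that starts there, with load $r_*$, carries the cylinder past $x=1$.

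We must still check that the chains formed during the rise cannot stop this slip. Dropping the $O(\sqrt\eta)$ errors, their load at $x=1+x_*-\tau$, for $0\le\tau\le x_*$, is
\begin{equation}
\int_{x_*-\tau}^{x_*}g(x-y)e^y\,dy=L\,(3e^{-\tau}-3+3\tau-\tau^2)
\le\frac{L\tau^2}{2}\Big(1-\frac\tau2\Big)^2\le\frac{4L\tau}{27}.
\label{tail}
\end{equation}
Here we bounded $e^{-\tau}$ by its Taylor polynomial of degree four. The spring at this point still supplies $r_*-\kappa(1-\tau)$, which exceeds Eq.~(\ref{tail}) whenever $r_*>\max(\kappa,4L/27)$. Now $r_*$ decreases with $\kappa$ and equals $\kappa_1$ at $\kappa=\kappa_1$, while $4L/27<0.35$ in this range. For $\kappa<\kappa_1$ the slip is thus a collapse, of total length $r_*/\kappa$, which proves Eq.~(\ref{periodic}). The bound on $\kappa$ is sharp: just above $\kappa_1$ we have $r_*/\kappa<1$, and the spring is spent before the youngest chains fail.

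We now turn to $H>H_w$. The compliant chains have total stiffness $C=\gamma(H^2-H_w^2)/W$, and we define
\begin{equation}
S=a\gamma H_w^2,\qquad \lambda=\frac{kW}{S},\qquad s=\frac{S}{CW}=\frac{aH_w^2}{H^2-H_w^2}.
\label{par}
\end{equation}
We assume a soft spring, $\lambda<1$, and from here on $\Psi$ and $g$ refer to the compliant class. Our main result is that \emph{the force changes from periodic to stepped at exactly one depth},
\begin{equation}
H_c=H_w\sqrt{1+\frac{a}{s_1}},\qquad s_1=\max_{0\le\delta\le1}\frac{\delta\,\Psi(\delta)}{1-\lambda\delta}.
\label{Hc}
\end{equation}
For $H_w<H<H_c$ each cycle is one rise of height $S$ followed by a collapse. For $H>H_c$ each cycle contains at least one and at most $1/[s(1-\lambda)]$ small drops before its collapse. Every rise has height $S$ and slope $kv$, every small drop is at most $\lambda S$, and the maxima increase until the collapse.

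The proof rests on the different ranges of the two classes. Suppose that the stiff chains are all new. Over the next distance $O(w)$, the spring and the compliant chains change the force balance by a relative amount $O(\epsilon+\eta)$, by Eq.~(\ref{mean}). The argument for Eq.~(\ref{periodic}) then applies to the stiff class, with $\kappa=0$ and with $\eta+\epsilon$ in place of $\eta$. The stiff chains take up a load $S$ while the cylinder moves only $O(w)$, and then all fail in one slip. In this short distance a vanishing fraction of the compliant chains is replaced. The cylinder is left with an unbalanced force $S$ and slides on against the compliant chains alone. Wherever it stops, the stiff chains are again all new.

Now measure lengths in units of $W$ and forces in units of $CW$, and redefine $\kappa=k/C=\lambda s$ and $L=2+\kappa$. Let $0=x_0<x_1<\cdots$ be the stopping points, $\delta_j=x_j-x_{j-1}$ the slip lengths, and $R_j$ the load at $x_j$. The slip from $x_j$ ends at the first $\delta$ for which
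\begin{equation}
r(x_j+\delta)=R_j+s(1-\lambda\delta),
\label{stop}
\end{equation}
where $r$ is computed with $b$ frozen at $x_j$. If this has no solution with $\delta\le1$, every chain fails and the slip is a collapse. For the first slip $r=g$ and $R_0=0$, so it is arrested if $s<s_1$ and is a collapse if $s>s_1$. Since $s$ falls monotonically from $\infty$ to $0$ as $H$ grows, this proves Eq.~(\ref{Hc}). Any arrested slip has $\delta\le1$. It lowers the force by $\lambda\delta S$ and leaves $R_{j+1}\ge R_j+s(1-\lambda)$. As the load cannot exceed 1, the remaining statements follow.

When the compliant thresholds are also uniform, the staircase can be found completely. Set $B_j=b(x_j)$, with $B_0=1$. Equations (\ref{uniform}) and (\ref{slip}) turn Eq.~(\ref{stop}) into the map
\begin{equation}
(L-B_j)\,\delta_{j+1}-B_j\,\delta_{j+1}^2=s,\qquad B_{j+1}=B_j(1+\delta_{j+1}),
\label{map}
\end{equation}
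where $\delta_{j+1}$ is the smallest root in $(0,1)$. We claim that \emph{the small drops follow this map for as long as such a root exists, and the next slip is a collapse}. The stepped force is then itself periodic. The claim needs proof because Eq.~(\ref{slip}) holds only for $x\le1$. We must show that the steps stay in this range and that the last slip is not arrested outside it.

The first equation of the map can be written as $\psi(\delta_{j+1},B_j)=s$, with
\[
\psi(\delta,B)=\frac{\delta(2-B-B\delta)}{1-\lambda\delta}.
\]
This function decreases with $B$ and is negative for $B\ge2$. The steps $\delta_j$ therefore increase with $j$, and the sequence ends after some number $n$ of them. Since $\delta_j$ is the smaller root of a quadratic,
\begin{equation}
B_{j-1}(1+2\delta_j)\le L,\qquad B_{j-1}\delta_j^2\le s .
\label{roots}
\end{equation}
Also $\delta_1>\kappa$, because $(\delta_1-\kappa)(1-\delta_1)=s-\kappa>0$.

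If $n=1$, then $x_1=\delta_1<1$ and $R_1=\delta_1(1-\delta_1)$. Past $x=1$ only the chains formed at $x_1$ remain, and their load is
\[
\delta_1\delta(1-\delta)\le\delta_1(1-\delta_1)+\delta_1^2(1-\delta)<R_1+s(1-\lambda\delta).
\]
The first inequality is $(1-\delta)(\delta-\delta_1)\le1-\delta_1$, and the second uses Eq.~(\ref{roots}) and $\lambda<1$. Equation (\ref{stop}) thus has no solution, and the second slip is a collapse.

If $n\ge2$, the existence of a second root requires $(L-B_1)^2\ge4sB_1$. Here $0<L-B_1<1$, $s>\kappa$ and $B_1>1+\kappa$, so that $4\kappa(1+\kappa)<1$ and $\kappa<0.21$. The longest step $d=\delta_n$ satisfies $\kappa<d<1/2$, by Eq.~(\ref{roots}). We use $\ln(1+\delta)\ge\delta/(1+\delta/2)$, first for each earlier step and then for $\delta=2d$, to find
\begin{align*}
x_n&\le d+\Big(1+\frac d2\Big)\ln B_{n-1}\le d+\Big(1+\frac d2\Big)\ln\frac{L}{1+2d}\\
&\le\ln2+\frac\kappa2+d\Big(\frac{\ln2}{2}+\frac\kappa4-\frac1{1+d}\Big)
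<\ln2+\frac\kappa2-0.26\,d<\frac34 .
\end{align*}
All the steps therefore lie in the allowed range. Moreover, Eq.~(\ref{mean}) gives
\[
R_n\ge(1-x_n)f(x_n)=(1-x_n)(B_n-1)>\tfrac14(B_n-1).
\]
Past $x=1$ the original chains are gone. The others were formed with total stiffness $B_n-1$, and $g\le1/4$, so their load is below $R_n$. Equation (\ref{stop}) again has no solution, which proves the claim.

The map shows that $H_c$ is only the first of many critical depths. \emph{There is an infinite sequence $H_c=H_1<H_2<\cdots$ such that each cycle has exactly $n$ small drops for $H_n<H<H_{n+1}$.} To see this, let $M(B)=\max_{0\le\delta\le1}\psi(\delta,B)$, so that step $j+1$ exists exactly when $s\le M(B_j)$. Suppose that step $j$ exists on $0<s\le s_j$, with $s_j=M(B_{j-1})$ at the end point, as is true for $j=1$. The smallest root increases with both $s$ and $B$, so $B_j$ is a continuous increasing function of $s$. Then $s-M(B_j)$ is increasing and is negative for small $s$. It is positive at $s_j$, because $B_j>B_{j-1}$. It thus has a single zero $s_{j+1}<s_j$, and $H_n=H_w(1+a/s_n)^{1/2}$.

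At the first transition the quadratic has the double root $\delta_1=\sqrt{s_1}=1/(1+\sqrt{1-\lambda})$, which gives
\begin{equation}
H_c=H_w\Big[1+(2\ln2-1)\big(1+\sqrt{1-\lambda}\big)^2\Big]^{1/2}.
\label{closed}
\end{equation}
The ratio $H_c/H_w$ falls from $1.595$ to $1.177$ as $\lambda$ goes from 0 to 1. For $\lambda\to0$ the second transition occurs at $\delta_1=(\sqrt{41}-5)/8$, or $H_2\approx1.916H_w$. At large depths $s\to0$, and every step is at most $\sqrt s$ by Eq.~(\ref{roots}), so $B_j=e^{x_j}+o(1)$. The map ends when $(L-B_n)^2<4sB_n$, which forces $B_n\to2$. Summing Eq.~(\ref{map}), we obtain
\[
ns=\sum_{j=1}^n\delta_j(L-B_j)\longrightarrow\int_0^{\ln2}(2-e^x)\,dx=a ,
\]
and hence $H_n\simeq\sqrt n\,H_w$.

The quantities measured in Ref.~\cite{IAlbert} now follow. A cycle lasts $(n+1)S/kv$ and contains the small drops $\lambda\delta_jS$ and one large drop $(n+1-\lambda x_n)S$. The mean drop is $S$. The relative standard deviation $\sigma$ of the drops is zero for $n=0$, equals $1-\lambda\delta_1$ for $n=1$, and grows as $\sqrt n$ for large $n$. At $H_c$ it jumps from zero to $\sigma_c=\sqrt{1-\lambda}$, so that Eq.~(\ref{closed}) becomes
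\begin{equation}
(H_c/H_w)^2=1+(2\ln2-1)(1+\sigma_c)^2 .
\label{test}
\end{equation}
All three quantities here can be read from force records, since $H_w$ is the depth at which the sawtooth stops growing as $H^2$. The time average of the force is
\begin{equation}
\overline F=F_0+S\Big[\frac{n+1}{2}-\frac{\lambda}{n+1}\sum_{j=0}^nx_j\Big].
\end{equation}
For $H\gg H_w$ this gives $\overline F-F_0\simeq a\gamma H^2/2$, the same value as for $H<H_w$. Although $\overline F$ has small-scale structure at the transitions, its quadratic law has the same coefficient in the shallow periodic and deep stepped regimes.

One might instead make the wall chains the stiff ones, as the discussion in Ref.~\cite{IAlbert} suggests. The same calculation argues against this choice. We would then have $s=a(H^2-H_w^2)/H_w^2$ at fixed $\kappa$, with $\kappa<\kappa_1$ so that the shallow bed collapses periodically. Partial slips would appear directly below $H_w$. By Eq.~(\ref{stop}), however, the first slip is again a collapse once $s>(1+\kappa)^2/4$, so the sawtooth would return before $H=1.49H_w$. In the experiments the steps set in at 80 to 100~mm and persist at 170~mm \cite{Long}. Within this model, steps that persist require the deep chains to be the ones that \emph{survive} the small slips.

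Our results may be compared with those of Kahng et al. \cite{Kahng}, who found the sawtooth numerically and obtained $T\sim H^2/kv$ by a scaling argument. Equation (\ref{periodic}) supplies the coefficient, the dependence on stiffness and a sharp condition for a full collapse. Their model, which was also adapted to two-dimensional drag \cite{Geng}, is a fiber bundle \cite{Daniels} whose fibers heal. The averaged description in Eq.~(\ref{mean}), and the onset of slip when the bed softens faster than the spring, are those of Braun and Peyrard's theory of friction \cite{Braun}. Recent depinning models also give cycles of system-wide slips \cite{Depinning}, and a bundle of two components without healing is known to be able to survive the loss of its stiff component \cite{Karpas}. The new element here is the repeated re-formation of the stiff chains while the compliant ones keep their load. This generates the staircase, and it leads to Eqs.~(\ref{Hc}) and (\ref{map})--(\ref{test}).

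The solution accounts for the slope of the rises, the scaling with $kv$ in the periodic regime, the jump in $\sigma$, and the persistence of $\overline F\propto H^2$. It also explains why the observed return map of successive maxima is bounded by a line parallel to the diagonal \cite{Long}, since each maximum exceeds the preceding one by at most $S$. Other features lie beyond it. The model ignores the cylinder's surface from the start, and it does not compute $H_w$ from the size of the container. The measured transition is rounded, and the measured mean drop has a local minimum where we find a plateau. The later growth of the mean drop and the saturation of $\sigma$ appear only if some deep chains remain stiff \cite{Mixed}. The mechanism can be tested by varying $k$ near the transition, where a stiffer spring should lower both $H_c$ and $\sigma_c$ along the curve of Eq.~(\ref{test}).

\begin{thebibliography}{99}
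\bibitem{Rule} We take the lowest threshold force equal to the residual force, as in the simulations of Fig.~2 of Ref.~\cite{Kahng}. That work omits newly failed springs from the force balance, and we apply this rule until the slip ends.
\bibitem{Mixed} If a fraction $q(z)$ of the chains at depth $z$ is stiff, then $S=2a\gamma\int_0^Hzq\,dz$ and $CW=2\gamma\int_0^Hz(1-q)\,dz$, and the results expressed through $s$ and $\lambda$ are unchanged. If $q$ tends to a constant $q_\infty\in(0,1)$, then $S$ grows as $H^2$, $\lambda\to0$ and $s\to aq_\infty/(1-q_\infty)$. Unless this limit is a transition point, $n$ becomes constant and $\sigma\to\sqrt n$.
\end{thebibliography}

\end{document}
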